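\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\title{A Short Proof of Extinction and Persistence for\\ Randomly Switched Vector Fields with a Common Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,I)$ be the Markov process obtained by switching, at state-dependent rates, between finitely many vector fields that preserve a compact set and vanish at the origin. Let $\Lambda^-\le\Lambda^+$ be the extremal growth rates of the linearized process $(Y,J)$. Bena\"im and Strickler proved that the origin attracts exponentially fast when $\Lambda^+<0$, and that the process is persistent when $\Lambda^->0$. In the second case it is ergodic, or exponentially ergodic, under bracket conditions.

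We give a short proof of these theorems under their original assumptions. It rests on the function $V=\frac1T\int_0^T\EE\log\|Y_t\|\,dt$. For large $T$ and small $|q|$, the function $e^{qV}$ is an ordinary Lyapunov function for the nonlinear process near the origin. Extinction and persistence then follow from one supermartingale, without the theory of stochastic persistence.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite set $E$ and complete $C^2$ vector fields $F^i$, $i\in E$, on $\RR^d$, with flows $\Psi^i$. Let $M\subset\RR^d$ be a closed set such that $\Psi^i_t(M)\subset M$ for $i\in E$ and $t\ge0$. For $x\in M$, let $a(x)=(a_{ij}(x))$ be an irreducible nonnegative matrix with zero diagonal, depending continuously on $x$. We study the Markov process $Z=(X,I)$ on $M\times E$ with generator
\[
\cL f(x,i)=\langle F^i(x),\nabla f^i(x)\rangle+\sum_{j}a_{ij}(x)\big(f^j(x)-f^i(x)\big),
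\qquad f^i=f(\cdot,i).
\]
Thus $\dot X_t=F^{I_t}(X_t)$, and $I$ jumps from $i$ to $j$ at rate $a_{ij}(X_t)$. This is a piecewise deterministic Markov process in the sense of Davis \cite{Davis}. The standing assumptions are those of Bena\"im and Strickler \cite{BS}.
\begin{description}
\item[C1] $0\in M$, and $F^i(0)=0$ for every $i$.
\item[C2] $M$ is compact, and for some $\delta>0$ it contains the segment $[0,x]$ whenever $x\in M$ and $\|x\|\le\delta$.
\end{description}
We take $0$ to be non-isolated in $M$, so that the growth rates below are defined.

The main result of \cite{BS}, its Theorems 3.1--3.4, is a linearization principle: the signs of two growth rates $\Lambda^\pm$ of the linearized process decide between extinction and persistence. The proof there blows up the origin into a sphere and extends $Z$ to a Feller process on the enlarged space. It then applies Bena\"im's theory of stochastic persistence \cite{Ben} and adapts an extinction argument of Bena\"im and Lobry \cite{BL}. F\"oldes and Stacy \cite{FS} later obtained general extinction theorems by a stopping time construction, and Nguyen and Nguyen \cite{NN} recently gave a shorter argument by a decomposition into time blocks. These methods apply to many other processes. They treat $-\log\|x\|$ as an \emph{average} Lyapunov function, whose drift has the right sign only over long time windows. One must therefore compare the nonlinear and linear processes over such windows and control the fluctuations from one window to the next.

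Here the averaging is done once, on the linear process, and is built into the function. The drift of the resulting function has the right sign \emph{at every point} near the origin. Passing to the nonlinear process then amounts to subtracting two generators. No blow-up, comparison of trajectories, or estimate of quadratic variations is needed. Apart from textbook probability and analysis, the only result we quote is Harris' theorem, which enters at the last step of Theorem \ref{th:p3}.

The ingredients have precedents. Building a Lyapunov function by integration in time goes back to Massera \cite{Massera}, and Khasminskii \cite[Chapters 5 and 7]{Kh} integrates moments in this way to prove stability in the first approximation. The closest constructions for instability correct $\|x\|^q$ by a function of the angle. The correction is an eigenfunction in Baxendale \cite{Bax} and in Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}, and it solves a Poisson equation in Coti Zelati and Hairer \cite{CZH}. These constructions use ergodicity and regularity of the angular process, which are not assumed here. Our observation is that an approximate solution of the Poisson equation suffices, and that the usual Ces\`aro approximation is automatically $C^1$. The supermartingale we use is the one with which Donsker and Varadhan \cite{DV} bound occupation measures.

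The treatment of the bracket conditions is included to make the proof complete, and its ideas are not new. It condenses arguments of Bakhtin and Hurth \cite{BH}, of Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ}, and of Bena\"im, Hurth and Strickler \cite{BHS}, who build on \cite{LLC}. The maximal rank argument comes from control theory \cite{Krener,SJ}.

\subsection{Outline of contents}
Section \ref{sec:lin} defines $\Lambda^\pm$ and constructs the function $V$. Section \ref{sec:main} states the theorems. Extinction and persistence are proved in Section \ref{sec:lyap}. Section \ref{sec:erg} proves the two ergodic theorems and the extension to noncompact $M$. The appendix verifies four standard properties of $Z$.

\subsection{Notation}
We write $M^*=M\setminus\{0\}$, $B(0,r)$ for the closed Euclidean ball, $S^{d-1}$ for the unit sphere, and $m=\Leb\otimes\sum_{i}\delta_i$. A function $f$ on a subset of $\RR^d\times E$ is $C^1$ if each $f^i$ is locally the restriction of a $C^1$ function.

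\paragraph{Markov processes.} The law of $Z$ started at $z$ is $\PP_z$, its semigroup is $(P_t)$, and $\mu f=\int f\,d\mu$. We set
\[
R=\int_0^\infty e^{-t}P_t\,dt,\qquad
\Pi_t=\frac1t\int_0^t\delta_{Z_s}\,ds,\qquad
\tau^r=\inf\{t\ge0:\|X_t\|\ge r\}.
\]
Limits of $\Pi_t$ are weak limits as $t\to\infty$. By C1, a path that starts in $M^*$ stays there.

\paragraph{Accessibility.} A \emph{route} is a word $\bi=(i_0,\dots,i_n)\in E^{n+1}$ together with durations $u\in[0,\infty)^{n+1}$. Its total duration and its endpoint from $x$ are
\[
|u|=u_0+\dots+u_n,\qquad
\Phi^{\bi}(x,u)=\Psi^{i_n}_{u_n}\circ\dots\circ\Psi^{i_0}_{u_0}(x).
\]
A point $p$ is \emph{accessible} from $x$ if each neighborhood of $p$ contains such an endpoint. It is accessible from a set if it is accessible from each of its points. This is the control form of the definition in \cite[Section 1.2]{BS}.

\section{The linearized system}\label{sec:lin}

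Put $A^i=DF^i(0)$, and let $J$ be the Markov chain on $E$ with rates $a_{ij}(0)$. The solution of $\dot Y_t=A^{J_t}Y_t$, $Y_0=y$, is $Y_t=\varphi_ty$, where the matrix $\varphi_t$ depends only on $J$ and
\begin{equation}\label{eq:phi}
\|\varphi_t\|,\ \|\varphi_t^{-1}\|\le e^{ct},\qquad c=\max_i\|A^i\|.
\end{equation}
The process $(Y,J)$ has generator
\[
Lf(y,i)=\langle A^iy,\nabla f^i(y)\rangle+\sum_ja_{ij}(0)\big(f^j(y)-f^i(y)\big).
\]
Let $C_M$ be the closure of $\{sx:s\ge0,\ x\in M\cap B(0,\delta)\}$. For $x\in M\cap B(0,\delta)$ and $t\geq 0$, C2 gives $e^{tA^i}x=\lim_{s\downarrow0}\Psi^i_t(sx)/s\in C_M$. Hence $Y$ preserves the cone $C_M$.

\subsection{Average growth rates}
Let $\Theta_t=Y_t/\|Y_t\|$. Then $(\Theta,J)$ is a Markov process on the compact space $(S^{d-1}\cap C_M)\times E$. It is Feller, because $\varphi_ty/\|\varphi_ty\|$ is continuous in $y$. Moreover,
\begin{equation}\label{eq:log}
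\frac{d}{dt}\log\|Y_t\|=\langle A^{J_t}\Theta_t,\Theta_t\rangle .
\end{equation}
For a probability $\mu$ on this space, set $\Lambda(\mu)=\int\langle A^i\xi,\xi\rangle\,\mu(d\xi\,di)$. The \emph{extremal growth rates} $\Lambda^-$ and $\Lambda^+$ are the infimum and supremum of $\Lambda(\mu)$ over the ergodic probabilities of $(\Theta,J)$. By the Krein--Milman theorem, $\Lambda(\mu)\in[\Lambda^-,\Lambda^+]$ for every invariant probability $\mu$.

\subsection{A corrected logarithm}

\begin{proposition}\label{prop:V}
For every $\eps>0$ there is a $C^1$ function $V$ on $(\RR^d\setminus\{0\})\times E$ such that $V(sy,i)=V(y,i)+\log s$ for all $s>0$, and
\[
\Lambda^--\eps\le LV\le\Lambda^++\eps\qquad\text{on }(C_M\setminus\{0\})\times E.
\]
\end{proposition}

\begin{proof}
Define
\[
v_t(y,i)=\EE_i\log\|\varphi_ty\|,\qquad V_T=\frac1T\int_0^Tv_t\,dt .
\]
Clearly $V_T$ has the scaling property. By \eqref{eq:phi}, the gradient of $\log\|\varphi_ty\|$ has norm at most $e^{2ct}/\|y\|$, so $V_T$ is $C^1$ by dominated convergence. The Markov property gives
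\[
\EE_{y,i}V_T(Y_s,J_s)=\frac1T\int_s^{s+T}v_t(y,i)\,dt.
\]
Differentiating at $s=0$ and using \eqref{eq:log}, we obtain
\[
LV_T(y,i)=\frac{v_T(y,i)-v_0(y,i)}{T}=\Lambda(\mu_{T,y,i}),
\qquad
\mu_{T,y,i}=\frac1T\int_0^T\PP_{y,i}\big((\Theta_t,J_t)\in\cdot\big)\,dt .
\]
Running the angular process for a time $s$ changes $\mu_{T,y,i}$ by at most $s/T$ in total variation. By the Feller property, every limit point of $\mu_{T_n,y_n,i_n}$ is therefore invariant, for any $T_n\to\infty$, $y_n\in C_M\setminus\{0\}$ and $i_n\in E$. By compactness, every limit point of $LV_{T_n}(y_n,i_n)$ lies in $[\Lambda^-,\Lambda^+]$. So $V=V_T$ works for large $T$.
\end{proof}

\section{The nonlinear system: main results}\label{sec:main}

Theorems \ref{th:ext}--\ref{th:p3} are the theorems with the same numbers in \cite{BS}.

\subsection{Extinction}
For $\alpha>0$, let $\mathcal E_\alpha$ be the event $\{\limsup_{t\to\infty}\frac1t\log\|X_t\|\le-\alpha\}$.

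\begin{theorem}\label{th:ext}
Suppose that $\Lambda^+<0$. For each $\alpha\in(0,-\Lambda^+)$ there are $\eta>0$ and a neighborhood $U$ of $0$ in $M$ such that $\PP_z(\mathcal E_\alpha)\ge\eta$ on $U\times E$. If $0$ is also accessible from $M$, then $\PP_z(\mathcal E_{-\Lambda^+})=1$ on $M\times E$.
\end{theorem}

\subsection{Persistence}

\begin{theorem}\label{th:p1}
Suppose that $\Lambda^->0$.
\begin{description}
\item[(i)] For each $\eps>0$ there is $r>0$ such that, from every $z\in M^*\times E$, almost surely $\limsup_{t\to\infty}\Pi_t(B(0,r)\times E)\le\eps$. Almost surely, all limit points of $(\Pi_t)$ are invariant probabilities on $M^*\times E$.
\item[(ii)] There are $\theta,K_0>0$ such that $\int\|x\|^{-\theta}d\mu\le K_0$ for every invariant probability $\mu$ on $M^*\times E$.
\item[(iii)] There are $r,c>0$ and $b>1$ such that $\EE_{x,i}(b^{\tau^r})\le c(1+\|x\|^{-\theta})$ on $M^*\times E$.
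\end{description}
\end{theorem}

Starting from a family of vector fields, apply the operations $G\mapsto[F^i,G]$ any number of times, possibly zero. The \emph{weak bracket condition} holds at $p$ if the fields obtained from $\{F^i\}$ span $\RR^d$ at $p$. The \emph{strong bracket condition} holds at $p$ if those obtained from $\{F^i-F^j\}$ do. It is understood that $[F^i,G]$ is formed only when $G$ is $C^1$ near $p$.

\begin{theorem}\label{th:p2}
Suppose that $\Lambda^->0$, and that the weak bracket condition holds at a point $p\in M^*$ accessible from $M^*$. Then $Z$ has exactly one invariant probability $\Pi$ on $M^*\times E$. It satisfies $\Pi\ll m$, and $\Pi_t\to\Pi$ almost surely from every $z\in M^*\times E$.
\end{theorem}

\begin{theorem}\label{th:p3}
In the setting of Theorem \ref{th:p2}, suppose also that either
\begin{description}
\item[(i)] the strong bracket condition holds at $p$; or
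\item[(ii)] $\sum_i\alpha_iF^i(e^\star)=0$ for some point $e^\star\in M^*$ accessible from $M^*$ and some real numbers $\alpha_i$ with sum $1$.
\end{description}
Then there are $c,\kappa,\theta>0$ such that, for $(x,i)\in M^*\times E$ and $t\ge0$,
\[
\|\delta_{x,i}P_t-\Pi\|_{TV}\le c\,(1+\|x\|^{-\theta})\,e^{-\kappa t}.
\]
\end{theorem}

\subsection{The noncompact case}
The next statement contains Theorems 3.5 and 3.8 of \cite{BS}. The bound on the carr\'e du champ assumed there is not needed.

\begin{theorem}\label{th:nc}
Drop compactness from C2. The first assertion of Theorem \ref{th:ext} and assertion (iii) of Theorem \ref{th:p1} remain true.

Suppose further that the rates are bounded, and that some $C^1$ function $W_\infty\ge0$ on $M\times E$ tends to infinity with $\|x\|$ and satisfies $\cL W_\infty\le-\beta W_\infty+K_\infty$, with $\beta,K_\infty>0$. Then Theorems \ref{th:ext}--\ref{th:p3} hold, the last one with the factor $1+W_\infty(x,i)+\|x\|^{-\theta}$.
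\end{theorem}

\section{Proofs of Theorems \ref{th:ext} and \ref{th:p1}: a Lyapunov function approach}\label{sec:lyap}

\subsection{Standard facts}
The following properties do not involve the common zero. They are well known (see \cite{BH,Ben,BLMZ}) and are proved in the appendix.

\begin{lemma}\label{lem:std}\leavevmode
\begin{description}
\item[(i)] For bounded continuous $f$, the map $(t,z)\mapsto P_tf(z)$ is continuous. Hence $P_t(\cdot,O)$ and $R(\cdot,O)$ are lower semicontinuous for open $O$.
\item[(ii)] If $U$ is a neighborhood of a point accessible from $x\in M$, then $R((x,i),U\times\{j\})>0$ for all $i,j$.
\item[(iii)] If $\mu\ll m$, then $\mu P_t\ll m$.
\item[(iv)] From every initial point, almost surely all limit points of $(\Pi_t)$ are invariant.
\end{description}
\end{lemma}

Let $f>0$ be $C^1$ on $M^*\times E$, and start from $z\in M^*\times E$. By Dynkin's formula, $f(Z_t)-\int_0^t\cL f(Z_s)ds$ is a local martingale. By integration by parts, so is
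\[
N^f_t=f(Z_t)\exp\Big(-\int_0^t\frac{\cL f}{f}(Z_s)\,ds\Big).
\]
Being positive, $N^f$ is a supermartingale. Thus, for every stopping time $\tau$,
\begin{equation}\label{eq:N}
\EE_zN^f_{t\wedge\tau}\le f(z),\qquad\text{and}\qquad\sup_{t\ge0}N^f_t<\infty\quad\text{almost surely.}
\end{equation}

\subsection{The Lyapunov functions}

\begin{lemma}\label{lem:W}
For every $\eps>0$ there are $\theta,r,C>0$ and $C^1$ functions $W_\theta,W_{-\theta}$ on $M^*\times E$ such that, for $q=\pm\theta$, we have $C^{-1}\|x\|^q\le W_q(x,i)\le C\|x\|^q$ everywhere, and
\[
\Lambda^--\eps\le\frac{\cL W_q}{qW_q}(x,i)\le\Lambda^++\eps\qquad\text{if }\|x\|\le r.
\]
\end{lemma}

\begin{proof}
Take $V$ from Proposition \ref{prop:V}, applied with $\eps/2$, and set $W_q=e^{qV}$. By the scaling property, $V-\log\|x\|$ and $\|x\|\,\|\nabla V^i(x)\|$ are bounded. This gives the bounds on $W_q$, and shows that $D_{ij}=V^j-V^i$ is bounded. Now
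\[
\Big(\frac{\cL W_q}{qW_q}-LV\Big)(x,i)
=\langle F^i(x)-A^ix,\nabla V^i(x)\rangle
+\sum_j\Big(a_{ij}(x)\frac{e^{qD_{ij}(x)}-1}{q}-a_{ij}(0)D_{ij}(x)\Big).
\]
The right side tends to $0$ as $(x,q)\to(0,0)$, because $F^i(x)-A^ix=o(\|x\|)$ and $a$ is continuous. Since $M\cap B(0,\delta)\subset C_M$, it suffices to take $\theta$ and $r\le\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{th:ext}}
Apply Lemma \ref{lem:W} with $\eps=-\Lambda^+-\alpha$, and put $W=W_\theta$. Then $\cL W\le-\theta\alpha W$ for $\|x\|\le r$. Starting from $0<\|x\|<r$, we get
\[
N^W_t\ge C^{-1}\big(e^{\alpha t}\|X_t\|\big)^\theta\qquad\text{for }t\le\tau^r.
\]
The first part of \eqref{eq:N} gives $C^{-1}r^\theta\,\PP_{x,i}(\tau^r<\infty)\le C\|x\|^\theta$. The second shows that $e^{\alpha t}\|X_t\|$ is almost surely bounded on $\{\tau^r=\infty\}$. Therefore
\[
g(x,i):=\PP_{x,i}(\mathcal E_\alpha)\ge1-C^2(\|x\|/r)^\theta ,
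\]
and this is also true at $x=0$. So $g\ge1/2$ on $U\times E$ for some open neighborhood $U$ of $0$ in $M$.

Suppose now that $0$ is accessible from $M$. The event $\mathcal E_\alpha$ is shift invariant, so $g=Rg\ge\frac12R(\cdot,U\times E)$. By Lemma \ref{lem:std}(i),(ii) and compactness, $\inf g>0$. L\'evy's zero--one law gives $g(Z_t)\to\mathbf 1_{\mathcal E_\alpha}$ almost surely, so $\mathcal E_\alpha$ has probability one. Let $\alpha\uparrow-\Lambda^+$ along a sequence. \qed

\subsection{Proof of Theorem \ref{th:p1}}
Apply Lemma \ref{lem:W} with $\eps=\Lambda^-/2$, and put $W=W_{-\theta}$ and $\gamma=\theta\Lambda^-/2$. Then $\cL W\le-\gamma W$ for $\|x\|\le r$. Since $\{x\in M:\|x\|\ge r\}$ is compact, there is $K>0$ with
\begin{equation}\label{eq:drift}
\cL W\le-\gamma W+K\qquad\text{on }M^*\times E.
\end{equation}

(i) For an integer $n\ge1$, let $f=n+W$ and $h_n=nW/(n+W)$. By \eqref{eq:drift}, $-\cL f/f\ge(\gamma h_n-K)/n$. Hence
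\[
N^f_t\ge n\exp\Big(\frac tn\big(\gamma\,\Pi_th_n-K\big)\Big).
\]
Since $N^f$ is almost surely bounded,
\begin{equation}\label{eq:occ}
\limsup_{t\to\infty}\Pi_th_n\le K/\gamma\qquad\text{almost surely.}
\end{equation}
If $0<\|x\|\le r_n:=(Cn)^{-1/\theta}$, then $W\ge n$ and so $h_n\ge n/2$. Thus
\[
\limsup_{t\to\infty}\Pi_t(B(0,r_n)\times E)\le\frac{2K}{\gamma n}\qquad\text{almost surely.}
\]
In particular, the limit points of $(\Pi_t)$ give no mass to $\{0\}\times E$. They are invariant by Lemma \ref{lem:std}(iv).

(ii) Let $\mu$ be an invariant probability on $M^*\times E$. Then $\mu h_n=\EE_\mu\Pi_th_n$ for all $t$. As $h_n\le n$, Fatou's lemma and \eqref{eq:occ} give $\mu h_n\le K/\gamma$. Since $h_n\uparrow W$, we get $\int\|x\|^{-\theta}d\mu\le CK/\gamma$.

(iii) If $\|x\|\ge r$, then $\tau^r=0$. Otherwise $N^W_t\ge C^{-1}r^{-\theta}e^{\gamma t}$ for $t\le\tau^r$. By \eqref{eq:N} and monotone convergence, $\EE_{x,i}e^{\gamma\tau^r}\le C^2r^\theta\|x\|^{-\theta}$. \qed

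\section{Proofs of Theorems \ref{th:p2}--\ref{th:nc}}\label{sec:erg}

\subsection{From brackets to minorization}\label{sec:minor}
Write $\hat\Phi^{\bi}(x,u)=(|u|,\Phi^{\bi}(x,u))\in\RR^{d+1}$. Since the flows are complete, $\Phi^\bi$ and $\hat\Phi^\bi$ extend as $C^2$ maps to all real durations.

\begin{lemma}\label{lem:rank}
Let $p$ be accessible from $x$ and satisfy the weak bracket condition.
\begin{description}
\item[(i)] For some route, $\partial_u\Phi^\bi(x,u)$ has rank $d$.
\item[(ii)] Suppose that the strong bracket condition holds at $p$, or that $\sum_i\alpha_iF^i(x)=0$ with $\sum_i\alpha_i=1$. Then, for some route, $\partial_u\hat\Phi^\bi(x,u)$ has rank $d+1$.
\end{description}
\end{lemma}

\begin{proof}
(i) The bracket condition holds on an open neighborhood $U$ of $p$ in $\RR^d$. Among the routes from $x$ that end in $U$, choose one for which the rank $k$ is maximal. Rank is lower semicontinuous, so we may take all durations positive, and the rank equals $k$ for all nearby durations. By the constant rank theorem, the corresponding endpoints form a $k$-dimensional $C^2$ submanifold $\Sigma\subset U$. Its tangent spaces are the ranges of $\partial_u\Phi^\bi$.

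Appending a letter $i$ with duration zero adds one column to this matrix, namely $F^i$ evaluated at the endpoint. By maximality of $k$, each $F^i$ is tangent to $\Sigma$. So are the iterated brackets, and hence $k=d$.

(ii) In the first case, apply the same argument to $\hat\Phi^\bi$, the endpoint map from $(0,x)$ of the fields $\hat F^i=(1,F^i)$. We have $\hat F^i-\hat F^j=(0,F^i-F^j)$ and $[\hat F^i,(0,G)]=(0,[F^i,G])$. So the tangent spaces of $\Sigma$ contain $\{0\}\times\RR^d$ as well as $\hat F^i$, and $k=d+1$.

In the second case, take the route from (i) and put all the letters of $E$ in front of it, with duration zero. The new columns of $\partial_u\hat\Phi$ are $(1,\partial_x\Phi^\bi(x,u)F^i(x))$. Their combination with coefficients $\alpha_i$ is $(1,0)$. This vector and the old columns span $\RR^{d+1}$.
\end{proof}

To turn routes into probabilities, fix $\lambda>\sup_{x,i}\sum_ja_{ij}(x)$. Put $\bar a_{ij}=a_{ij}$ for $j\ne i$, and $\bar a_{ii}=\lambda-\sum_ja_{ij}>0$. The process $Z$ can be run with a Poisson clock of rate $\lambda$: at each ring, the index moves from $i$ to $j$ with probability $\bar a_{ij}(X_t)/\lambda$. Give a route from $x\in M$ the continuous weight
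\[
w^\bi(x,u)=e^{-\lambda|u|}\prod_{k=0}^{n-1}\bar a_{i_ki_{k+1}}(x_k),
\qquad x_k=\Psi^{i_k}_{u_k}\circ\dots\circ\Psi^{i_0}_{u_0}(x).
\]
Conditioning on the rings before time $t$ gives
\begin{equation}\label{eq:series}
P_tf(x,i)=\sum_{n\ge0}\ \sum_{\bi\in E^{n+1},\,i_0=i}\ \int_{u\ge0,\,|u|=t}w^\bi(x,u)\,f(\Phi^\bi(x,u),i_n)\,du_0\cdots du_{n-1}.
\end{equation}

Any route can be \emph{padded} so that it has positive weight, positive durations, and prescribed first and last letters. Indeed, by irreducibility of $a$ at $x,x_0,\dots,x_n$, we can insert letters of duration zero to get the prescribed ends and a positive weight. We then increase all durations slightly. Padding moves the endpoint as little as we wish, and does not lower the ranks in Lemma \ref{lem:rank}.

\begin{lemma}\label{lem:minor}
Under the assumptions of Theorem \ref{th:p2}, there are an open subset $O$ of $M^*\times E$ and a nonzero measure $\nu\ll m$ on $M^*\times E$ such that
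\[
R(z,O)>0\ \text{ for }z\in M^*\times E,\qquad R(z,\cdot)\ge\nu\ \text{ for }z\in O.
\]
Under those of Theorem \ref{th:p3}, the last inequality can be replaced by $P_t(z,\cdot)\ge\nu$ for all $z\in O$ and all $t$ in a nonempty open interval $\Delta$.
\end{lemma}

\begin{proof}
Let $x^*=p$, except in case (ii) of Theorem \ref{th:p3}, where $x^*=e^\star$. Take the route $(\bi,u^*)$ from $x^*$ given by Lemma \ref{lem:rank}, and pad it. Let $H=\Phi^\bi$ for the first assertion and $H=\hat\Phi^\bi$ for the second, so that $\partial_uH(x^*,u^*)$ is onto.

Choose a linear map $\ell$ such that $(x,u)\mapsto(x,H(x,u),\ell(u))$ has invertible derivative at $(x^*,u^*)$. This map sends a small neighborhood of $(x^*,u^*)$ diffeomorphically onto a product of open balls $U\times B\times B'$, with $0\notin U$. On that neighborhood the durations are positive, the Jacobian is bounded, and $e^{-|u|}w^\bi$ is bounded away from zero for $x\in M$. Change variables for fixed $x$ and integrate over $B'$. This gives $c>0$ such that, for all $x\in U\cap M$ and all measurable $\psi\ge0$,
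\begin{equation}\label{eq:push}
\int_{u\ge0}e^{-|u|}w^\bi(x,u)\,\psi(H(x,u))\,du\ge c\int_B\psi .
\end{equation}
Set $O=(U\cap M)\times\{i_0\}$. By Lemma \ref{lem:std}(ii), $R(\cdot,O)>0$ on $M^*\times E$.

If $H=\Phi^\bi$, then \eqref{eq:series} and \eqref{eq:push} give $R(z,\cdot)\ge\nu:=c\,\Leb|_B\otimes\delta_{i_n}$ on $O$. If $H=\hat\Phi^\bi$, choose an open box $\Delta\times B_0\subset B$ and set $\nu=c\,\Leb|_{B_0}\otimes\delta_{i_n}$. The same two formulas give
\[
\int_{\Delta'}P_tf(z)\,dt\ge|\Delta'|\,\nu f
\]
for $z\in O$, intervals $\Delta'\subset\Delta$ and bounded continuous $f\ge0$. By continuity in $t$, $P_tf(z)\ge\nu f$ for all $t\in\Delta$. In both cases $\nu$ is carried by endpoints of routes from $x^*$, and these lie in $M^*$.
\end{proof}

\subsection{Proof of Theorem \ref{th:p2}}
Let $\mu$ be a nonzero finite invariant measure on $M^*\times E$. From $\mu=\mu R$ and Lemma \ref{lem:minor} we get $\mu(O)>0$ and $\mu\ge\mu(O)\nu$. So no two such measures are mutually singular, and none is singular with respect to $m$. Note also that a finite measure with $\mu P_t\le\mu$ for all $t$ is invariant, since both sides have the same mass.

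An invariant probability $\Pi$ on $M^*\times E$ exists by Theorem \ref{th:p1}(i) and compactness. If $\Pi'$ is another one, then $\mu=\Pi\wedge\Pi'$ satisfies $\mu P_t\le\mu$. Thus $\Pi-\mu$ and $\Pi'-\mu$ are invariant, mutually singular and of equal mass. They must vanish, so $\Pi=\Pi'$.

By Lemma \ref{lem:std}(iii), the absolutely continuous part of $\Pi$ satisfies $\Pi_{ac}P_t\le\Pi_{ac}$. So the singular part is invariant, and it vanishes. Finally, $\Pi_t\to\Pi$ almost surely, because $\Pi$ is its only limit point. \qed

\subsection{Proof of Theorem \ref{th:p3}}
We use Harris' theorem in the following form \cite[Theorem 1.2]{HM}.
\begin{quote}\itshape
Let $P$ be a Markov kernel and $W\ge0$ a finite measurable function with $PW\le\rho W+K'$, where $0<\rho<1$ and $K'\geq0$. Suppose that, for some $D>2K'/(1-\rho)$, the measures $P(z,\cdot)$ with $W(z)\le D$ dominate a common nonzero measure. Then $P$ has a unique invariant probability $\pi$, and $\|\delta_zP^n-\pi\|_{TV}\le c(1+W(z))\bar\rho^{\,n}$ for some $c>0$ and $\bar\rho\in(0,1)$.
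\end{quote}
Let $W$ be as in \eqref{eq:drift}. Dynkin's formula for $e^{\gamma t}W(Z_t)$, with localization and Fatou's lemma, gives
\[
P_TW\le e^{-\gamma T}W+(1-e^{-\gamma T})K/\gamma\qquad\text{for all }T>0.
\]
It remains to minorize some $P_T$ on the compact set $Q=\{W\le3K/\gamma\}\subset M^*\times E$.

Take $O,\nu,\Delta$ from Lemma \ref{lem:minor}. Let $\mathcal T\supset\Delta$ be the set of times $t$ such that $P_t(z,\cdot)\ge c_t\nu$ on $O$ for some $c_t>0$. Since $\nu R(O)>0$, there is $s$ with $\nu P_s(O)>0$. Then $t,t'\in\mathcal T$ implies $t+s+t'\in\mathcal T$. So $\mathcal T+s$ is closed under addition and contains an open interval. It follows that $\mathcal T$ contains all large times.

The open sets $\{P_t(\cdot,O)>1/k\}$, with $t\ge0$ and $k\ge1$, cover $Q$. Extract a finite subcover, with times $t_1,\dots,t_l$, and choose $T>0$ such that every $T-t_j$ lies in $\mathcal T$. Then $P_T(z,\cdot)\ge c'\nu$ on $Q$ for some $c'>0$.

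Harris' theorem now applies to $P_T$ on $M^*\times E$, and $\pi=\Pi$. The result follows because $W\le C\|x\|^{-\theta}$ and $\|\delta_zP_t-\Pi\|_{TV}$ is nonincreasing in $t$. \qed

\subsection{Proof of Theorem \ref{th:nc}}
The proofs of the two local assertions use the process only up to time $\tau^r$, so they are unchanged. When the rates are bounded, Lemma \ref{lem:std}, the bounds \eqref{eq:N} and Section \ref{sec:minor} do not need compactness either.

For global extinction, the derivation of \eqref{eq:occ} applies to $W_\infty$. It shows that $Z$, started in $M^*\times E$, almost surely visits the compact set $\{W_\infty\le n\}$ at arbitrarily large times, provided $n>2K_\infty/\beta$. The function $g$ is bounded away from zero on this set, so L\'evy's law concludes as before.

For persistence, take a smooth compactly supported $\chi:\RR^d\to[0,1]$ equal to $1$ near $B(0,r)$, and put $W=1+W_\infty+\chi W_{-\theta}$. This function satisfies \eqref{eq:drift} with $\min(\gamma,\beta)$ in place of $\gamma$ and a new $K$. It is comparable to $1+W_\infty+\|x\|^{-\theta}$, so its sublevel sets are compact in $M^*\times E$. Hence \eqref{eq:occ} makes $(\Pi_t)$ almost surely tight as $t\to\infty$. With tightness in place of compactness of $M$, the preceding proofs apply. \qed

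\section{Appendix}

\subsection{Proof of Lemma \ref{lem:std}}
We use formula \eqref{eq:series} and padding, which rely only on the construction of $Z$.

(i) The substitution $u=tv$ shows that each term of \eqref{eq:series} is continuous in $(t,x)$. The words with $n+1$ letters contribute at most $\|f\|_\infty e^{-\lambda t}(\lambda t)^n/n!$, so the series converges locally uniformly. For the second claim, the indicator of an open set is an increasing limit of bounded continuous functions.

(ii) Take a route from $x$ that ends in the interior of $U$, and pad it so that it starts with $i$ and ends with $j$. All nearby durations give a positive weight and an endpoint in $U$. Now integrate \eqref{eq:series} against $e^{-t}dt$.

(iii) Each $\Phi^\bi(\cdot,u)$ is a diffeomorphism, so preimages of null sets are null. Apply Fubini's theorem in \eqref{eq:series}.

(iv) Fix $s>0$ and a bounded continuous $f$, and set
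\[
\zeta_k=\int_{ks}^{(k+1)s}\big(f(Z_{t+s})-P_sf(Z_t)\big)\,dt .
\]
Both $(\zeta_{2k})$ and $(\zeta_{2k+1})$ are bounded martingale difference sequences, so their averages tend to $0$ almost surely. Hence $\Pi_t(f-P_sf)\to0$. Almost surely this holds for all rational $s>0$ and all $f$ in a countable measure-determining family. By (i), every limit point $\mu$ then satisfies $\mu P_s=\mu$, first for rational $s$ and then for all $s$. \qed

\begin{thebibliography}{99}\small

\bibitem{BH} Y. Bakhtin and T. Hurth, \emph{Invariant densities for dynamical systems with random switching}, Nonlinearity \textbf{25} (2012), 2937--2952.

\bibitem{Bax} P. H. Baxendale, \emph{Invariant measures for nonlinear stochastic differential equations}, in Lyapunov Exponents (Oberwolfach, 1990), Lecture Notes in Math. 1486, Springer, 1991.

\bibitem{BBP} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, \emph{Non-uniqueness of stationary measures for stochastic systems with almost surely invariant manifolds}, arXiv:2505.22903 (2025).

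\bibitem{Ben} M. Bena\"im, \emph{Stochastic persistence}, arXiv:1806.08450 (2018).

\bibitem{BHS} M. Bena\"im, T. Hurth and E. Strickler, \emph{A user-friendly condition for exponential ergodicity in randomly switched environments}, Electron. Commun. Probab. \textbf{23} (2018), 1--12.

\bibitem{BLMZ} M. Bena\"im, S. Le Borgne, F. Malrieu and P.-A. Zitt, \emph{Qualitative properties of certain piecewise deterministic Markov processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 1040--1075.

\bibitem{BL} M. Bena\"im and C. Lobry, \emph{Lotka--Volterra with randomly fluctuating environments or ``how switching between beneficial environments can make survival harder''}, Ann. Appl. Probab. \textbf{26} (2016), 3754--3785.

\bibitem{BS} M. Bena\"im and E. Strickler, \emph{Random switching between vector fields having a common zero}, Ann. Appl. Probab. \textbf{29} (2019), 326--375. Statement numbers refer to arXiv:1702.03089.

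\bibitem{CZH} M. Coti Zelati and M. Hairer, \emph{A noise-induced transition in the Lorenz system}, Comm. Math. Phys. \textbf{383} (2021), 2243--2274.

\bibitem{Davis} M. H. A. Davis, \emph{Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models}, J. Roy. Statist. Soc. Ser. B \textbf{46} (1984), 353--388.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, I}, Comm. Pure Appl. Math. \textbf{28} (1975), 1--47.

\bibitem{FS} J. F\"oldes and D. Stacy, \emph{Stochastic extinction, an average Lyapunov function approach}, arXiv:2407.19606 (2024).

\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

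\bibitem{Kh} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{Krener} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem{LLC} D. Li, S. Liu and J. Cui, \emph{Threshold dynamics and ergodicity of an SIRS epidemic model with Markovian switching}, J. Differential Equations \textbf{263} (2017), 8873--8915.

\bibitem{Massera} J. L. Massera, \emph{On Liapounoff's conditions of stability}, Ann. of Math. \textbf{50} (1949), 705--721.

\bibitem{NN} N. N. Nguyen and D. H. Nguyen, \emph{Stochastic extinction with relaxed boundedness conditions}, arXiv:2604.20435 (2026).

\bibitem{SJ} H. J. Sussmann and V. Jurdjevic, \emph{Controllability of nonlinear systems}, J. Differential Equations \textbf{12} (1972), 95--116.

\end{thebibliography}
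\end{document}
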